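\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\ch}{char}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Qq}{\mathbb Q}
\newcommand{\Cc}{\mathbb C}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Oo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title{On algebraic closure and inertia in almost bounded fields}
\author{Claude}
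\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the finite groups that are geometrically represented in the theory of an arbitrary bounded PAC field. The answer depends only on the characteristic, the roots of unity in the field, and the primes dividing the order of its absolute Galois group. The restrictions on these groups need neither boundedness nor the PAC property: they hold in every non-henselian field whose finite separable extensions have finitely many cyclic extensions of each prime degree. Over a pseudofinite field, we also decide which finite group actions on smooth projective varieties have a definable set of orbit representatives.
\end{abstract}

\maketitle

\section{Introduction}

A field is \emph{bounded} if it has finitely many separable extensions of each degree. Examples are the quasi-finite fields, that is, the perfect fields with absolute Galois group $\hat\Zz$. By \cite{Ax}, the PAC fields among these are exactly the pseudofinite ones. Our reference for PAC fields is \cite{FJ}.

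Over a subset of a field $F$ that contains an elementary submodel, the gap between definable and algebraic closure is measured by finite groups of elementary permutations. Beyarslan and Hrushovski \cite{BH} call these groups \emph{geometrically represented}. Let the prime $p$ divide the order of one of them. Their main theorem \cite[Theorem 5]{BH} says, for quasi-finite $F$ of characteristic $\ne p$, that $\mu_p\subseteq F$ implies $\mu_{p^\infty}\subseteq F$. It has an Artin--Schreier analogue in characteristic $p$.

The strongest later results we know of are those of Beyarslan and Chatzidakis \cite[Theorems 1.7 and 1.8]{BC}. If $F$ is bounded and $p$ divides the order of $\Gal(F)$, they show that $p\neq\ch F$ and $\mu_{p^\infty}\subseteq F(\mu_p)$. If $F$ is also PAC, and \emph{every} prime dividing the order of $\Aut(\acl(A)/A)$ divides that of $\Gal(F)$, they show that this group is abelian and that the roots of unity lie in $F$. This settles which groups occur for pseudofinite fields. They also realize, in bounded PAC fields, the groups of order prime to that of $\Gal(F)$ and to the characteristic \cite[\S2, Comment 2]{BC}. Groups involving both kinds of primes are not classified there.

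Our main result, Theorem \ref{main}, completes the classification for all bounded PAC fields. In characteristic zero the groups are the products $P\times C$, where the order of $C$ is prime to that of $\Gal(F)$, and $P$ is abelian with $\mu_{p^\infty}\subseteq F$ for each $p$ dividing $|P|$. In characteristic $q$ not dividing the order of $\Gal(F)$, all extensions of such products by $q$-groups occur as well.

The hypotheses of the earlier theorems are also weakened. In the restrictive half of the classification, the PAC property is replaced by the absence of a henselian valuation. In both halves, boundedness is replaced by a strictly weaker condition on cyclic extensions. For a single prime $p$, finiteness of the one group $F(\mu_p)^\times/F(\mu_p)^{\times p}$ takes the place of boundedness (Theorem \ref{local}). In particular the assumption $\mu_p\subseteq F$ in \cite[Theorem 5]{BH} can be dropped for every quasi-finite field (Corollary \ref{qf}).

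Behind this is a criterion for a \emph{given} group action to be elementary. In \S\ref{fixed} we translate it into geometry. A finite group acting on a smooth projective variety over a pseudofinite field $F$ has a definable set of orbit representatives, except when an element of prime order $p\ne\ch F$, with $\mu_{p^\infty}\subseteq F$, fixes a rational point.

The idea of splitting a Galois group as a direct product and recognizing one factor as inertia comes from \cite{BC}, where it rests on Koenigsmann's theorem on products of absolute Galois groups \cite{K2}. Without boundedness that splitting is not available. We work instead with maximal pro-$p$ Galois groups, and then patch the resulting valuations over finite extensions of $F$ and over primes.

\section{Valued Fields}

\subsection{Notation: maximal $p$-extensions, valuations}

We write $k^s$ for the separable closure of a field $k$, and $\Gal(k)=\Gal(k^s/k)$. The maximal Galois pro-$p$ extension of $k$ is $k(p)$, and $G_p(k)=\Gal(k(p)/k)$. Put
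\begin{align*}
\pi(F)&=\{p : p \text{ divides the order of } \Gal(F)\},\\
S(F)&=\{p\in\pi(F): p\ne\ch F \text{ and } \mu_{p^\infty}\subseteq F\}.
\end{align*}
An \emph{$S(F)$-group} is a group whose order has all its prime divisors in $S(F)$.

We call $F$ \emph{almost bounded} if every finite separable extension of $F$ has finitely many cyclic extensions of degree $p$, for each prime $p$. Fehm and Jahnke \cite{FeJ} showed that this is strictly weaker than boundedness. We call a field $E$ \emph{$p$-finite} if $G_p(E)$ is nontrivial and finitely generated and, when $p\neq\ch E$, also $\mu_p\subseteq E$. The condition on $G_p(E)$ says that $E^\times/E^{\times p}$ is finite and nontrivial; in characteristic $p$ it says the same of $E/\wp(E)$, where $\wp(x)=x^p-x$.

A valuation $v$ on $k$ has ring $\Oo_v$, maximal ideal $\mm_v$, value group $vk$ and residue field $kv$. It may be trivial, and we identify valuations with the same ring. A field is \emph{non-henselian} if it has no nontrivial henselian valuation. We use basic ramification theory as in \cite{EP}. In particular, a valuation on a Galois extension is invariant under the Galois group if and only if it is the only extension of its restriction, and the Galois group then preserves values. If $v$ has a unique extension $w$ to an algebraic extension, then every coarsening of $v$ has a unique extension too, and that extension is a coarsening of $w$.

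\subsection{$p$-henselian valuations}

Let $\ch k\neq p$ and $\mu_p\subseteq k$. In this paper a valuation $v$ on $k$ is called \emph{$p$-henselian} if $\ch kv\ne p$ and $1+\mm_v\subseteq k^{\times p}$. Given the first condition, the second is equivalent to $v$ having a unique extension to $k(p)$ \cite[\S1]{W}. A unit of such a valuation is a $p$-th power exactly when its residue is one. We call a $p$-henselian valuation \emph{degenerate} if all its units are $p$-th powers, and we call $k$ \emph{$p$-degenerate} if it has a degenerate valuation. The typical example is $\Cc((t))$.

The following is due to Engler and Koenigsmann \cite{EK} for odd $p$, and to Engler and Nogueira \cite{EN} for $p=2$.

\begin{fact}\label{EK}
Let $\ch k\ne p$ and $\mu_p\subseteq k$, with $\sqrt{-1}\in k$ if $p=2$. If $G_p(k)$ is not procyclic and has a nontrivial closed abelian normal subgroup, then $k$ has a nontrivial $p$-henselian valuation (of residue characteristic $\neq p$).
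\end{fact}

The next lemma is a variant of the theory of the canonical $p$-henselian valuation \cite{K1}.

\begin{lemma}\label{compare}
Let $\ch k\neq p$ and $\mu_p\subseteq k$, and let $v$ be a $p$-henselian valuation on $k$.
\begin{enumerate}
\item[(a)] If $w$ is any valuation on $k$ such that some element of $kw$ is not a $p$-th power, then $v$ and $w$ are comparable.
\item[(b)] If $w$ is $p$-henselian and incomparable with $v$, then $\Oo_v\Oo_w$ is degenerate.
\item[(c)] If $k$ is not $p$-degenerate, it has a finest $p$-henselian valuation. If $k$ is $p$-degenerate, each finite group of automorphisms of $k$ preserves some degenerate valuation.
\item[(d)] If $k/k_0$ is Galois, $\mu_p\subseteq k_0$, and $v$ is $\Gal(k/k_0)$-invariant, then $v|k_0$ is $p$-henselian.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w$ be incomparable with $v$, and let $\Oo_u=\Oo_v\Oo_w$. Then $v$ and $w$ induce independent nontrivial valuations on $ku$. The approximation theorem on $ku$, with $\mm_u\subseteq\mm_v\cap\mm_w$, gives
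\[\Oo_w^\times\subseteq\Oo_u^\times=(1+\mm_v)(1+\mm_w)\subseteq k^{\times p}(1+\mm_w).\]
This proves (a) and (b).

If $k$ is not $p$-degenerate, its $p$-henselian valuation rings form a chain by (b). Their intersection is a valuation ring whose maximal ideal is the union of theirs, so it is $p$-henselian. Also by (b), the compositum of two degenerate valuation rings is degenerate. For the second part of (c), take the compositum of an orbit.

For (d), an element of $k_0\cap(1+\mm_v)$ has exactly one $p$-th root in $1+\mm_v$. That root is therefore fixed by $\Gal(k/k_0)$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $F$ be non-henselian, with $\ch F\ne p$. Let $E_0/F$ be a finite Galois extension with $\mu_{p^\infty}\subseteq E_0$ and $E_0^\times\ne E_0^{\times p}$. Then some finite Galois extension $E$ of $F$ containing $E_0$ is not $p$-degenerate.
\end{lemma}

\begin{proof}
Fix $c\in E_0^\times\setminus E_0^{\times p}$. Let $\mathcal V$ be the set of $p$-henselian valuation rings of $E_0$ for which $c$ has nonzero value. By Lemma \ref{compare}(b), $\mathcal V$ is directed under inclusion.

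Suppose that every $E$ has a degenerate valuation $w_E$. We may take $w_E$ to be $\Gal(E/F)$-invariant. Its unit group is $p$-divisible. The polynomials $X^{p^n}-c$ are irreducible over $E_0$, so they cannot all have roots in $E$. Hence $w_E(c)\ne0$, and $w_E|E_0$ belongs to $\mathcal V$ by Lemma \ref{compare}(d).

The union of $\mathcal V$ is a valuation ring of $E_0$ for which $c$ has nonzero value. Its restriction to $F$ is thus nontrivial. It is a coarsening of each $w_E|F$, so it extends uniquely to each $E$. It is therefore henselian, a contradiction.
\end{proof}

Group-theoretic conclusions will come from the following lemma.

\begin{lemma}\label{central}
Let $L/K$ be Galois, and let $v$ be a valuation on $L$ with decomposition, inertia and ramification groups $D\supseteq I\supseteq R$. Let $\Sigma$ be a set of primes $p\neq\ch Lv$ with $\mu_{p^\infty}\subseteq K$. Then the $\Sigma$-part $P$ of the abelian group $I/R$ is central in $D/R$. If $D$ is finite and $I$ contains all its $p$-elements for $p\in\Sigma$, then $D/R=P\times C$, where no prime of $\Sigma$ divides $|C|$.
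\end{lemma}

\begin{proof}
Send $g\in I$ to the character of $vL$ that takes $v(x)$ to the residue of $g(x)/x$. This embeds $I/R$ in $\Hom(vL,(Lv)^\times)$, equivariantly for $D$. Now $D$ acts trivially on $vL$, and on the $p$-power roots of unity of $Lv$ for $p\in\Sigma$. So $P$ is central. Under the further hypothesis $P$ is a central Hall subgroup, and the Schur--Zassenhaus theorem provides $C$.
\end{proof}

Recall that $R$ is a pro-$q$ group if $\ch Lv=q>0$, and is trivial if $\ch Lv=0$.

\section{Geometric Representation}

We now state the classification and prove it. Fields may carry additional structure, except that a field assumed to be PAC or pseudofinite is always taken in the language of rings.

\begin{definition}
Following \cite{BH}, a finite group $G$ is \emph{geometrically represented} in a complete theory $T$ if $G\cong\Aut(B/A)$ for some $M_0\preceq M\models T$ and substructures $M_0\le A\le B\le M$ with $B\subseteq\acl(A)$. Here $\Aut(B/A)$ is the group of permutations of $B$ that fix $A$ pointwise and are elementary in $M$.

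Let $L/F$ be a finitely generated field extension, and $G$ a finite subgroup of its automorphism group. We say that $G$ \emph{acts elementarily} on $L$ if $L$ embeds over $F$ in some $N\succeq F$ so that all elements of $G$ become partial elementary maps of $N$. In that case $L/F$ is regular.
\end{definition}

\begin{remark}\label{heir}
If $G$ is geometrically represented in $\Th(F)$, then it acts elementarily on an extension of $F$ itself. The argument is that of \cite[Remark 4]{BH}. Let $b$ enumerate a finite $G$-stable subset of $B$ on which $G$ acts faithfully. Then $G$ permutes the variables of $\tp(b/M_0)$ and preserves this type. Take an heir of it over a common elementary extension of $M_0$ and $F$. The heir contains no formula $\phi(x,m)\wedge\neg\phi(gx,m)$, so it is $G$-invariant. If $b'$ realizes its restriction to $F$, then $G$ acts elementarily on $F(b')$.

In the language of rings the converse holds too: take $A=L^G$ and $B=L$.
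\end{remark}

\begin{theorem}\label{main}
Let $F$ be an almost bounded field and $G$ a finite group. Consider the following condition.
\begin{itemize}
\item[$(\dagger)$] There is a normal subgroup $Q$ of $G$ with $G/Q\cong P\times C$, where $P$ is an abelian $S(F)$-group, no prime of $\pi(F)$ divides $|Q|\,|C|$, and $Q$ is a $q$-group if $\ch F=q>0$ and is trivial if $\ch F=0$.
\end{itemize}
\begin{enumerate}
\item If $F$ is non-henselian and $G$ is geometrically represented in $\Th(F)$, then $(\dagger)$ holds.
\item If $F$ is PAC, then $G$ is geometrically represented in $\Th(F)$ if and only if $(\dagger)$ holds.
\end{enumerate}
\end{theorem}

\subsection{One prime at a time}\label{one}

Let $F$ be any field, and let $G$ act elementarily on $L\subseteq N$, where $N\succeq F$. Put $B=L^s\cap N$, and let $\hat G$ be the group of elementary automorphisms of $B$ fixing $L^G$. It is closed in the profinite group of all field automorphisms of $B$ over $L^G$. Elementary maps extend to algebraic closures, so restriction $\hat G\to G$ is onto. Call $\tau\in\hat G$ a \emph{$p$-element} if the closed subgroup $\langle\tau\rangle$ is pro-$p$. Every $p$-element of $G$ lifts to a $p$-element of $\hat G$.

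Let $E/F$ be finite and separable. Since $N/F$ is regular, $BE=B\otimes_FE$, and we let $\hat G$ act on $BE$ fixing $E$. If $E/F$ is Galois, this action commutes with that of $\Gal(E/F)=\Gal(BE/B)$. By linear disjointness, $E$ is separably closed in $BE$, and $BE$ is separably closed in $NE$.

The second half of the next proof uses power classes in the way that the tournaments of \cite[\S4]{BH} do.

\begin{lemma}\label{product}
Suppose that $E$ is $p$-finite. Let $\tau\ne1$ be a $p$-element of $\hat G$, and let $K$ be its fixed field in $BE$.
\begin{enumerate}
\item[(a)] $G_p(K)=G_p(BE)\times\langle\tilde\tau\rangle$ for some extension $\tilde\tau$ of $\tau$.
\item[(b)] $p\ne\ch F$ and $\mu_{p^\infty}\subseteq E$. For each $n\geq1$ there is $z\in(BE)^\times$ such that $\tau(z)/z$ is a primitive $p^n$-th root of unity.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction maps $G_p(NE)\to G_p(BE)\to G_p(E)$ are onto. For each $n$, the field $E$ has finitely many Galois extensions of degree $p^n$. We have $E\preceq NE$ as fields, since they are interpreted in $F$ and $N$ by the same formulas. So $NE$ has the same number of such extensions, and all of them come from $E$. Both restriction maps are therefore isomorphisms.

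The extension $BE/K$ is Galois with pro-$p$ group $\langle\tau\rangle$. Hence $K(p)=(BE)(p)=B\cdot E(p)$. This is the compositum of the Galois extensions $BE$ and $K\cdot E(p)$ of $K$, which are linearly disjoint over $K$. That proves (a).

Let $K_1\subseteq BE$ have degree $p$ over $K$. Suppose $p=\ch F$. By the first paragraph and Artin--Schreier theory, $E/\wp(E)\to BE/\wp(BE)$ is bijective, so $\tau$ acts trivially on the latter group. Any $c\in E$ is the trace to $K$ of some $y\in K_1$, and then
\[c=y+\tau y+\dots+\tau^{p-1}y\equiv py=0 \pmod{\wp(BE)}.\]
Thus $E=\wp(E)$, contrary to $G_p(E)\ne1$.

So $p\ne\ch F$. Kummer theory gives $(BE)^\times=E^\times(BE)^{\times p}$, and by iteration $(BE)^\times=E^\times(BE)^{\times p^{n-1}}$. Choose $y\in K_1^\times$ such that $\tau(y)/y$ has order $p$, and write $y=cz^{p^{n-1}}$ with $c\in E$. Then $\tau(z)/z$ has order $p^n$. It lies in $E$, because $E$ is separably closed in $BE$.
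\end{proof}

\begin{lemma}\label{inertia}
Suppose that $p$ divides $|G|$, and that $E/F$ is finite Galois, with $E$ $p$-finite and not $p$-degenerate. Then $BE$ has a finest $p$-henselian valuation $v_E$. It is invariant under $\hat G\times\Gal(E/F)$, and every $p$-element of $\hat G$ acts trivially on its residue field. Moreover $\mu_{p^\infty}\subseteq F$.
\end{lemma}

\begin{proof}
By Lemma \ref{product}, $p\neq \ch F$ and $\mu_{p^\infty}\subseteq E$. A degenerate valuation of $BE$ would restrict to a degenerate valuation of $E$. So $v=v_E$ exists by Lemma \ref{compare}(c), and every automorphism of $BE$ preserves it.

Let $\tau$ and $K$ be as in Lemma \ref{product}, and let $k\subseteq l$ be the residue fields of $K\subseteq BE$. We show that $k=l$. By invariance, $v$ is the only extension of $v|K$ to $BE$, so $v|K$ extends uniquely to $K(p)$. The residue field of $K(p)$ is $k(p)$. Reduction gives an epimorphism $\rho:G_p(K)\to G_p(k)$ that maps $G_p(BE)$ onto $\Gal(k(p)/l)$. Suppose $k\ne l$. By Lemma \ref{product}(a), $\rho(\tilde\tau)$ is then a nontrivial central element of $G_p(k)$.

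If $G_p(k)$ is not procyclic, Fact \ref{EK} gives a nontrivial $p$-henselian valuation on $k$. Its extension to $l\subseteq k(p)$ is $p$-henselian. Composing that extension with $v$ gives a $p$-henselian valuation on $BE$ strictly finer than $v$, which is impossible.

If $G_p(k)$ is procyclic, then $l$ contains the only cyclic extension of $k$ of degree $p$. So every element of $k$ is a $p$-th power in $l$. As $E\subseteq K$, every $v$-unit of $E$ is then a $p$-th power in $BE$, and hence in $E$. This makes $E$ $p$-degenerate, which is again impossible. Thus $k=l$, and $\tau$ acts trivially on $l$.

Finally, let $\xi=\tau(z)/z$ be a primitive $p^n$-th root of unity, and let $\delta\in\Gal(E/F)$. Then $u=\delta(z)/z$ is a $v$-unit, so $\tau(u)/u=\delta(\xi)/\xi$ has residue $1$. Reduction is injective on $\mu_{p^\infty}$, so $\delta(\xi)=\xi$. Hence $\xi\in F$.
\end{proof}

\begin{theorem}\label{local}
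Let $F$ be any field, and $E$ a finite Galois extension of $F$ that is $p$-finite. Let $G$ be geometrically represented in $\Th(F)$, of order divisible by $p$. Then $p\ne\ch F$ and $\mu_{p^\infty}\subseteq E$. If $E$ is not $p$-degenerate, then $\mu_{p^\infty}\subseteq F$, the Sylow $p$-subgroups of $G$ are abelian, and $G$ has a normal $p$-complement.
\end{theorem}

\begin{proof}
Remark \ref{heir} puts us in the setting above. Lemmas \ref{product} and \ref{inertia} give the assertions about $E$ and $F$. Apply Lemma \ref{central} to $L/L^G$, the valuation $v_E|L$ and $\Sigma=\{p\}$. We get $G/R=P\times C$, where $P$ is an abelian $p$-group and $p$ divides neither $|R|$ nor $|C|$.
\end{proof}

\begin{corollary}\label{qf}
Let $F$ be quasi-finite. If $p$ divides the order of a group geometrically represented in $\Th(F)$, then $p\ne\ch F$ and $\mu_{p^\infty}\subseteq F$.
\end{corollary}

\begin{proof}
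Theorem \ref{local} with $E=F$ excludes $p=\ch F$. Now take $E=F(\mu_p)$. By the theorem, it is enough to show that $E=F$ when $E$ is $p$-degenerate. In that case $E$ has a $\Gal(E/F)$-invariant degenerate valuation. For $\delta\in\Gal(E/F)$ and $x\in E^\times$, the quotient $\delta(x)/x$ is a unit, hence a $p$-th power. So $\delta$ acts trivially on the nonzero group $E^\times/E^{\times p}\cong\Hom(\Gal(E),\mu_p)$. Since $\Gal(F)$ is abelian, $\delta$ acts on this group through its action on $\mu_p$. Hence $\delta=1$.
\end{proof}

\subsection{Patching the valuations}

Let $L/F$ be a finitely generated regular extension, and $G$ a finite group of $F$-automorphisms of $L$. The criterion for an elementary action is the following.

\begin{itemize}
\item[$(*)$] Each prime of $\pi(F)$ that divides $|G|$ lies in $S(F)$. Moreover $L$ has a $G$-invariant valuation $v$, trivial on $F$, such that $F$ is separably closed in $Lv$ and the $p$-elements of $G$ act trivially on $Lv$ for all $p\in\pi(F)$.
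\end{itemize}

\begin{theorem}\label{nec}
Let $F$ be almost bounded and non-henselian. If $G$ acts elementarily on $L$, then $(*)$ holds.
\end{theorem}

\begin{proof}
Keep the notation of \S\ref{one}. Let $\Sigma$ be the set of primes of $\pi(F)$ dividing $|G|$. If it is empty, take $v$ trivial. Otherwise fix $p\in\Sigma$.

Choose a finite Galois extension of $F$ of degree divisible by $p$, containing $\mu_p$ if $p\ne\ch F$. Let $E_0$ be the fixed field of an element of order $p$ in its Galois group. Such an element fixes $\mu_p$, so $E_0$ is $p$-finite. By Lemma \ref{product}, $p\ne\ch F$ and $\mu_{p^\infty}\subseteq E_0$. If $c\in E_0$ is not a $p$-th power, then all the $X^{p^n}-c$ are irreducible over $E_0$. Hence $E^\times\ne E^{\times p}$ for every finite extension $E$ of $E_0$.

Let $\mathcal E_p$ be the set of finite Galois extensions of $F$ that contain $E_0$ and are not $p$-degenerate. By Lemma \ref{nondeg}, it is cofinal among the finite Galois extensions of $F$. Lemma \ref{inertia} applies to each $E\in\mathcal E_p$. In particular $p\in S(F)$.

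If $E\subseteq E'$ are in $\mathcal E_p$, then $v_{E'}|BE$ is $p$-henselian by Lemma \ref{compare}(d), so it is a coarsening of $v_E$. Thus the rings $\Oo_{v_E}\cap B$ increase with $E$. Their union is the ring of a $\hat G$-invariant valuation $v_p$ on $B$. Let $\tau\in\hat G$ be a $p$-element and $x\in\Oo_{v_p}$. Then $\tau x-x\in\mm_{v_E}$ for all large $E$, so $\tau x-x\in\mm_{v_p}$. That is, $\tau$ acts trivially on $Bv_p$.

\medskip\noindent{\bf Claim 1:} $v_p$ has a unique extension $w_p$ to $BF^s$, and $w_p$ is trivial on $F^s$. Each finite separable extension $E$ of $F$ is separably closed in $(BE)w_p$.

For $E\in\mathcal E_p$, the valuation $v_E|B$ extends uniquely to $BE$, and so does its coarsening $v_p$. This gives uniqueness, so $w_p$ is invariant under $\Gal(BF^s/B)=\Gal(F)$. Its restriction to $F^s$ is then $\Gal(F)$-invariant. Hence $v_p|F$ is henselian, and therefore trivial. So $F^s$ embeds $\Gal(F)$-equivariantly in the residue field of $w_p$. For any finite separable $E/F$, the group $\Gal(E)$ fixes $(BE)w_p$ pointwise, so $F^s\cap(BE)w_p=E$.

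\medskip\noindent{\bf Claim 2:} For $p,p'\in\Sigma$, the valuations $v_p$ and $v_{p'}$ are comparable.

Take $E\in\mathcal E_p$. The valuation $w_p|BE$ is a coarsening of $v_E$, so it is $p$-henselian. By Claim 1, an element of $E$ that is not a $p$-th power does not become one in $(BE)w_{p'}$. Now apply Lemma \ref{compare}(a).

\medskip
Let $v$ be the finest of the finitely many $v_p$, $p\in\Sigma$. An automorphism acting trivially on $Bv_p$ also acts trivially on its subquotient $Bv$. So $v|L$ satisfies $(*)$.
\end{proof}

\subsection{The converse for PAC fields}

We need the following case of the elementary equivalence theorem \cite[Theorem 20.3.3]{FJ}.

\begin{fact}\label{EE}
For $i=1,2$, let $N_i$ be a PAC field, separable over a subfield $B_i$, such that restriction $\Gal(N_i)\to\Gal(B_i)$ is an isomorphism. If $N_1$ and $N_2$ have the same degree of imperfection, then every field isomorphism $B_1\to B_2$ is a partial elementary map from $N_1$ to $N_2$.
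\end{fact}

The next proof combines the tame inertia used in \cite[Theorem 7]{BH} with the coprime products used in \cite[\S2, Comment 2]{BC}. It must also deal with wild inertia. No finiteness assumption on $\Gal(F)$ is made.

\begin{theorem}\label{conv}
Let $F$ be PAC, $L/F$ a finitely generated regular extension, and $G$ a finite group of $F$-automorphisms of $L$. If $(*)$ holds, then $G$ acts elementarily on $L$.
\end{theorem}

\begin{proof}
Put $K=L^G$, $\Gamma=\Gal(F)$ and $q=\ch F$. The group $\Gamma$ is projective \cite[Theorem 11.6.2]{FJ}. Let $r=(r_1,r_2):\Gal(K)\to G\times\Gamma$ be restriction to $L$ and to $F^s$.

\medskip\noindent{\bf Claim:} There is a closed subgroup $\Delta$ of $\Gal(L)$, mapped isomorphically onto $\Gamma$ by $r_2$, such that every $g\in G$ has a lift to $\Gal(K)$ normalizing $\Delta$.

Extend $v$ to $K^s$, with decomposition, inertia and ramification groups $D\supseteq I\supseteq R$ in $\Gal(K)$. The map $r_1$ sends them onto the corresponding subgroups of $G$; in particular $r_1(D)=G$. The group $D\cap\Gal(L)$ maps onto $\Gal(Lv)$, which maps onto $\Gamma$ because $F$ is separably closed in $Lv$. Hence $r(D)=G\times\Gamma$. Also $r_2(I)=1$, as $v$ is trivial on $F^s$.

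Let $Q=r_1(R)$. By $(*)$ and Lemma \ref{central}, $G/Q=P\times C$, where $P$ is the $S(F)$-part of $r_1(I)/Q$ and the order of $C$ is prime to that of $\Gamma$. So $r$ induces an epimorphism
\[\bar r:D/R\longrightarrow P\times C\times\Gamma .\]
The $S(F)$-part $Z$ of $I/R$ maps onto $P$, and it is central in $D/R$ by Lemma \ref{central}.

Let $\tilde C\to C$ be the universal Frattini cover \cite[Chapter 22]{FJ}. It is projective, and its order has the same prime divisors as $|C|$. Then $\tilde C\times\Gamma$ is projective, since each of its Sylow subgroups lies in one factor. So the natural map $\tilde C\times\Gamma\to P\times C\times\Gamma$ lifts to $D/R$. Put $X=Z\times\tilde C$. As $Z$ is central, we obtain a homomorphism $\varphi:X\times\Gamma\to D/R$ with
\[\bar r\varphi(X)=(G/Q)\times1,\qquad \bar r\varphi(\gamma)=(1,\gamma)\quad(\gamma\in\Gamma).\]

Suppose first that $q\in\pi(F)$. Then $q$ does not divide $|G|$, so $Q=1$ and $X$ has order prime to $q$. Thus $\mathrm{cd}_q(X\times\Gamma)\le1$, and every extension of $X\times\Gamma$ by a pro-$q$ group splits \cite[I, \S3.4]{Se}. Hence $\varphi$ lifts to $D$. Take for $\Delta$ the image of $\Gamma$ under this lift. The image of $X$ centralizes $\Delta$ and maps onto $G$.

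Suppose now that $q\notin\pi(F)$, which includes the case $q=0$. Let $W$ be the intersection of $\Gal(L)$ with the preimage of $\varphi(\Gamma)$ in $D$. That preimage maps onto $Q\times\Gamma$ under $r$. So $r_2:W\to\Gamma$ is onto, and its kernel is $R_0=R\cap\Gal(L)$. The orders of $R_0$ and $\Gamma$ are coprime. By the profinite Schur--Zassenhaus theorem, $R_0$ has a complement $\Delta$ in $W$, unique up to conjugation by $R_0$. Each $g\in G$ has a lift $\tilde g$ in the preimage of $\varphi(X)$. This lift normalizes $W$ and $R_0$, so it conjugates $\Delta$ to another complement. After multiplication by an element of $R_0$, it normalizes $\Delta$ and still lifts $g$. The claim is proved.

\medskip
Let $B_0$ be the fixed field of $\Delta$ in $K^s$. It contains $L$, it is regular over $F$, and each $g\in G$ extends to an automorphism of it. If $q=0$, put $B=B_0$. If $q>0$, choose a separating transcendence basis $t$ of $K/F$ and put $B=B_0(t^{1/q^\infty})$. This field is separably algebraic over $F(t^{1/q^\infty})$, so it is separable over $F$, and a $q$-basis of $F$ is a $q$-basis of $B$. In both cases $B/F$ is regular, $\Gal(B)\to\Gamma$ is an isomorphism, and each $g\in G$ extends to an automorphism of $B$.

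A PAC field is existentially closed in its regular extensions \cite[Proposition 11.3.5]{FJ}. So $B$ embeds over $F$ in some $F^*\succeq F$. The extension $F^*/B$ is separable, because for $q>0$ a $q$-basis of $F$ stays $q$-independent in $F^*$. Choose a section of $\Gal(F^*)\to\Gamma$, and let $N$ be the fixed field of its image in $(F^*)^s$. Then $N$ is PAC \cite[Corollary 11.2.5]{FJ}, it is separable over $B$, and it has the same degree of imperfection as $F$. The maps $\Gal(N)\to\Gal(B)\to\Gamma$ are isomorphisms. By Fact \ref{EE}, $F\preceq N$ and every automorphism of $B$ is elementary in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), Remark \ref{heir} and Theorem \ref{nec} give an action of $G$ satisfying $(*)$. Apply Lemma \ref{central} with $\Sigma=S(F)$, and let $Q$ be the ramification group. The residue characteristic is $q=\ch F$. If $q\in\pi(F)$, then $q$ does not divide $|G|$, so $Q=1$. This gives $(\dagger)$.

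Now let $F$ be PAC. If $F$ is separably closed, every finite group satisfies $(\dagger)$. Otherwise $F$ is non-henselian \cite[\S11.5]{FJ}. So $(\dagger)$ is necessary in either case.

Conversely, assume $(\dagger)$. Let $V$ be the regular representation of $G$ over $F$, and let $L$ be the fraction field of its symmetric algebra. Choose a composition series $0=V_0\subset\dots\subset V_n=V$. The group $Q$ is trivial or a normal $q$-subgroup in characteristic $q$, so it acts trivially on each simple module $V_i/V_{i-1}$. The elements of $P$ are central in $G/Q$ and have their eigenvalues in $F$. So they act on each $V_i/V_{i-1}$ by scalars.

Choose elements $x_{ij}\in V_i$ lifting a basis of $V_i/V_{i-1}$. Order $\Zz^n$ lexicographically, with standard basis $e_1>\dots>e_n$. Give $x_{ij}$ weight $e_i$. For a polynomial $f$ in the $x_{ij}$, let $v(f)$ be the least weight of a monomial of $f$. This defines a valuation on $L$, trivial on $F$. Since $G$ preserves each $V_i$, we have $v(gf)\ge v(f)$ for all $g\in G$, so $v$ is $G$-invariant.

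The field $Lv$ is purely transcendental over $F$, generated by the residues of the $x_{ij}/x_{i1}$ with $j\neq1$. For $p\in\pi(F)$, a $p$-element of $G$ maps into $P$, so it fixes these residues. Thus $(*)$ holds. By Theorem \ref{conv} and Remark \ref{heir}, $G$ is geometrically represented.
\end{proof}

\section{Automorphism Groups and Fixed Points}\label{fixed}

Over a pseudofinite field every prime lies in $\pi(F)$, and $(*)$ can be read off from the fixed points of the action. The passage between fixed points of abelian groups and birational data is familiar from \cite{RY} and its appendix by Koll\'ar and Szab\'o. That an elementary symmetry over $F(t)$ singles out a rational point of the projective line was observed in \cite[\S2, Comment 3]{BC}.

\begin{theorem}\label{fp}
Let $F$ be pseudofinite, $Y$ a smooth projective geometrically irreducible variety over $F$, and $G$ a finite group of $F$-automorphisms of $Y$.
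\begin{enumerate}
\item $G$ acts elementarily on $F(Y)$ if and only if $G$ is an abelian $S(F)$-group with a fixed point in $Y(F)$.
\item Some subset of $Y(F)$, definable with parameters, meets each $G$-orbit exactly once if and only if no element of $G$ of prime order $p\in S(F)$ has a fixed point in $Y(F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Suppose the action is elementary. Take $v$ as in $(*)$; all of $G$ acts trivially on its residue field. By Theorem \ref{main}, $G$ is an abelian $S(F)$-group. Since $Y$ is projective, $v$ has a centre $z$ on $Y$. The group $G$ fixes $z$ and acts trivially on $\kappa(z)\subseteq F(Y)v$, so it fixes the closure of $z$ pointwise. That closure is geometrically integral, because $F$ is perfect and algebraically closed in $\kappa(z)$. It has an $F$-point since $F$ is PAC. Smoothness was not used in this direction.

Conversely, let an abelian $S(F)$-group $G$ fix $y\in Y(F)$. All its representations over $F$ are sums of characters. So the local ring at $y$ has a regular system of parameters $t_1,\dots,t_d$ consisting of eigenvectors. The lexicographic valuation on the completion $F[[t_1,\dots,t_d]]$ induces a $G$-invariant valuation on $F(Y)$ with residue field $F$. Theorem \ref{conv} applies.

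(2) We first show that a definable set of representatives exists if and only if
\begin{equation}\label{rigid}
\tp(gy/F)=\tp(y/F)\ \Longrightarrow\ gy=y
\end{equation}
for all $N\succeq F$, $y\in Y(N)$ and $g\in G$. Let $U$ be such a set, and suppose the two types agree. Choose $h\in G$ with $hy\in U(N)$. Then $hgy\in U(N)$ too, so $gy=y$. Conversely, assume \eqref{rigid}. By compactness, each type over $F$ on $Y$ contains a definable set meeting every orbit at most once. Finitely many such sets $U_1,\dots,U_m$ cover $Y(F)$. Then $\bigcup_i\bigl(U_i\setminus G(U_1\cup\dots\cup U_{i-1})\bigr)$ is a set of representatives.

Suppose $g$ has order $p\in S(F)$ and fixes a point of $Y(F)$. By (1), $\langle g\rangle$ acts elementarily on $F(Y)$, so \eqref{rigid} fails at a generic point.

Suppose conversely that \eqref{rigid} fails for $y$ and $g$. The locus $Y'$ of $y$ over $F$ is projective, geometrically irreducible and $g$-stable. A nontrivial quotient of $\langle g\rangle$ acts elementarily on $F(Y')=F(y)$. By the first direction of (1), applied to $Y'$, the order of $g$ is divisible by some $p\in S(F)$, and $g$ fixes a point of $Y'(F)$. A suitable power of $g$ has order $p$ and fixes the same point.
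\end{proof}

For instance, on an elliptic curve over a pseudofinite field, translation by a finite group of rational points always has a definable set of orbit representatives, even if $F$ contains all roots of unity. The involution $y\mapsto-y$ has one exactly when $2\notin S(F)$.

\section{Model Theoretic Consequences}

\begin{corollary}
Let $F$ be an almost bounded PAC field. Then $\acl(A)=\dcl(A)$ for every subset $A$ of a model of $\Th(F)$ that contains an elementary submodel, if and only if $\pi(F)$ contains all primes and $S(F)=\emptyset$. The ``if'' direction holds for every almost bounded non-henselian field, with any additional structure.
\end{corollary}

\begin{proof}
The two closures agree over all such $A$ exactly when no nontrivial finite group is geometrically represented. The stated condition says that only the trivial group satisfies $(\dagger)$.
\end{proof}

Theorem \ref{fp} also has a consequence for finite fields.

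\begin{corollary}
Let $Y$ be a smooth projective geometrically irreducible variety over $\Qq$, and $G$ a finite group of $\Qq$-automorphisms of $Y$. The following are equivalent.
\begin{enumerate}
\item There is one formula $\phi(y,z)$ such that, in every finite field $k$ of large enough characteristic, some instance $\phi(y,c)$ defines a set of representatives for the $G$-orbits on $Y(k)$.
\item $G$ acts freely on $Y(\Cc)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If the action is free, Theorem \ref{fp} gives a definable set of representatives in every pseudofinite field of characteristic $0$. By compactness, finitely many formulas suffice for all finite fields of large characteristic. Extra parameters combine them into one.

If the action is not free, some element of prime order fixes a point with algebraic coordinates. A nonprincipal ultraproduct of the fields $\Ff_{\ell^{\ell!}}$, $\ell$ prime, contains all algebraic numbers. By Theorem \ref{fp} it has no definable set of representatives, so (1) fails.
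\end{proof}

\begin{example}
The subgroup $Q$ in Theorem \ref{main} is needed. Let $F$ be a PAC field of characteristic $\ne2$ with $\mu_{2^\infty}\subseteq F$ and $\Gal(F)\cong\Zz_2$. Such fields exist in every characteristic $\neq 2$ by \cite[Corollary 23.1.2]{FJ}. The cyclic group of order $6$ is always geometrically represented in $\Th(F)$. The symmetric group on three letters is geometrically represented if and only if $\ch F=3$.
\end{example}

\begin{example}
Henselian fields must be excluded in Theorem \ref{main}(1). The field $F=\Cc((t))$ is quasi-finite, yet every finite group $G$ is geometrically represented in its theory. To see this, let $k$ be the algebraic closure of $\Cc(x_h:h\in G)$, with the $x_h$ independent variables. Then $F\preceq k((t))$ by the Ax--Kochen--Ershov theorem. Each permutation $x_h\mapsto x_{gh}$ extends to a $\Cc$-automorphism of $k$, which acts coefficientwise on $k((t))$ and fixes $F$. So $G$ acts elementarily on $F(x_h:h\in G)$.
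\end{example}

All our restrictions come from a finite extension that contains $\mu_p$ and has finitely many cyclic extensions of degree $p$. We do not know whether the roots of unity are needed in this hypothesis.

\begin{question}
Let $F$ be a PAC field with $\ch F\ne p$ and $\mu_p\not\subseteq F$, such that $G_p(F)$ is nontrivial and finitely generated. Can $p$ divide the order of a group geometrically represented in $\Th(F)$?
\end{question}

\end{document}
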